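\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}[1]{\mathsf{Q^1#1}}
\newcommand{\ALC}[1]{\mathsf{#1}_{\mathcal{ALC}^u}}
\newcommand{\FOT}{\mathsf{FO^2}}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\T}{\mathfrak T}
\newcommand{\D}{\Diamond}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\md}{\mathit{md}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{The Exact Complexity of Interpolant Existence\\ in First-Order Modal Logic and Two-Variable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

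\begin{document}
\maketitle

\begin{abstract}
Deciding whether Craig interpolants or explicit definitions exist was known to be \textsc{2ExpTime}-hard and in \textsc{coN2ExpTime} for the one-variable fragment $\Q{S5}$ of first-order $\mathsf{S5}$, the modal description logic $\ALC{S5}$, and the two-variable fragment $\FOT$ of first-order logic. We prove that all these problems are \textsc{coN2ExpTime}-complete, which for $\FOT$ was conjectured by Jung and Wolter. For $\Q{S5}$, the complexity drops to \textsc{2ExpTime} when the number of shared predicates is bounded. We then show that both problems are \textsc{Tower}-complete for $\Q{K}$, and undecidable for $\Q{K4}$, $\Q{S4}$, bimodal $\Q{S5}_2$ and $\ALC{K}$. The existence of global deductive interpolants in $\Q{K}$ is also undecidable.
\end{abstract}

\section{Introduction}

First-order modal logics with constant domains typically have neither the Craig interpolation property nor the Beth definability property~\cite{Fin79}, and the failure persists in their one-variable fragments. For such a logic, the following two problems are no longer instances of the validity problem.
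\begin{description}
\item[\emph{interpolant existence} (IEP)] Given $\varphi$ and $\psi$, is there a formula $\chi$ in their shared signature such that $\varphi\to\chi$ and $\chi\to\psi$ are valid?
\item[\emph{explicit definition existence} (EDEP)] Given $\varphi$, $\psi$ and a signature $\sigma$, is there a $\sigma$-formula $\chi$ such that $\varphi\to(\psi\eq\chi)$ is valid?
\end{description}
The main theorem of Kurucz, Wolter and Zakharyaschev~\cite{KWZ25} says that, for $\Q{S5}$ and $\ALC{S5}$, both problems are \textsc{2ExpTime}-hard and in \textsc{coN2ExpTime}. The same bounds hold for $\FOT$ with equality~\cite{JW21} and without it~\cite{KWZ25}. The exact complexity was left open in each case, and Jung and Wolter~\cite{JW21} conjectured that the upper bound for $\FOT$ is tight. We close all of these gaps.

\begin{thm}\label{t1}
The IEP and EDEP are \textsc{coN2ExpTime}-complete for $\Q{S5}$, $\ALC{S5}$, and $\FOT$ with and without equality. They are \textsc{coN2ExpTime}-hard for every logic between $\Q{K}$ and $\Q{S5}$.
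\end{thm}

The proof has two steps. We first express a doubly exponential tiling problem by exponentially many instances of one short formula. We then show that non-existence of an interpolant can force all these instances to hold together.

The reduction uses an unbounded number of shared predicates. By the next result this is unavoidable, unless $\textsc{2ExpTime}=\textsc{N2ExpTime}$.

\begin{thm}\label{t2}
For formulas of total length $\ell$ with $s$ shared predicates, the IEP for $\Q{S5}$ is decidable in deterministic time $2^{2^{O(\ell\cdot 2^s)}}$. For every sufficiently large constant $s$, its restriction to inputs with at most $s$ shared predicates is \textsc{2ExpTime}-complete.
\end{thm}

Thus each of the two bounds of~\cite{KWZ25} is exact for one version of the problem. For $\Q{K}$, that article gives a non-elementary algorithm and asks whether it is optimal. It is.

\begin{thm}\label{t3}
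The IEP and EDEP for $\Q{K}$ are \textsc{Tower}-complete, even with four shared predicates. The size of smallest interpolants in $\Q{K}$ has no elementary bound.
\end{thm}

The article also asks about $\mathsf{S4}$, multimodal $\mathsf{S5}$, $\ALC{K}$, and global deductive interpolants. Validity is decidable in these logics~\cite{GKWZ03}, but the method behind Theorem~\ref{t3} gives the following.

\begin{thm}\label{t4}
$(i)$ The IEP and EDEP are undecidable for every logic between $\Q{K4}$ and $\Q{S4}$, for $\Q{S5}_2$, and for $\ALC{K}$.

$(ii)$ The existence of global deductive interpolants in $\Q{K}$ is undecidable.
\end{thm}

\paragraph{Related work on interpolant existence.}
The area is surveyed in~\cite{KWZ26}. We take from~\cite{JW21,KWZ25} the upper bounds in Theorem~\ref{t1}, and from~\cite{KWZ25} the lower bound in Theorem~\ref{t2} and the algorithm for $\Q{K}$. Our formulas develop the counterexamples to interpolation of Fine~\cite{Fin79} and Marx and Areces~\cite{MA98}. The disjoint-copy models of Section~\ref{s:low} come from~\cite{KWZ25}, and the mosaics of Section~\ref{s:few} are a variant of those in~\cite{JW21,KWZ25}. Tiling reductions that cover all products between $\mathsf K\times\mathsf K$ and $\mathsf{S5}\times\mathsf{S5}$ go back to Marx~\cite{Mar99}. Exponentially many bisimilar points are also used for lower bounds in~\cite{AJMOW23,JK25}, and iterated power sets are a classical source of non-elementary hardness~\cite{Mai92}. Earlier decidable logics with an undecidable IEP appear in~\cite{WZ24}; see~\cite{KTWZ25} for undecidable separation problems and~\cite{JKW26} for the size of interpolants in hybrid logics.

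\paragraph{Structure.}
Sections~\ref{s:pre} and~\ref{s:not} fix notation and recall the bisimulation criterion. Section~\ref{s:S5} proves Theorems~\ref{t1} and~\ref{t2}, Section~\ref{s:K} proves Theorem~\ref{t3}, and Section~\ref{s:und} proves Theorem~\ref{t4}. Section~\ref{s:out} lists open problems.

\section{Preliminaries}\label{s:pre}

\paragraph{Logics.}
\emph{Formulas} are built from unary predicates using $\top,\neg,\land,\exists,\D$, with the single individual variable left implicit. A \emph{model} $\M=(W,R,D,I)$ has a frame $(W,R)$, a domain $D\neq\emptyset$, and a set $p^{I(w)}\subseteq D$ for each predicate $p$ and world $w$. Formulas are evaluated at \emph{points} $(w,d)\in W\times D$. The formula $\exists\beta$ holds at $(w,d)$ if $\beta$ holds at some $(w,d')$, and $\D\beta$ holds if $\beta$ holds at some $(v,d)$ with $wRv$. The \emph{extension} of $\beta$ at $w$ is $\beta^w=\{d\mid \M,w,d\models\beta\}$. In a \emph{sentence}, every predicate is in the scope of $\exists$, and we write $w\models\beta$. The signature and modal depth of $\beta$ are denoted by $\sig(\beta)$ and $\md(\beta)$.

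The logics $\Q{K}$, $\Q{K4}$, $\Q{S4}$ and $\Q{S5}$ consist of the formulas valid over arbitrary, transitive, reflexive transitive, and universal frames, respectively. Logics between them are assumed to be closed under modus ponens. The logic $\Q{S5}_2$ has two modalities $\D_1,\D_2$, interpreted by two equivalence relations. The logics $\ALC{K}$ and $\ALC{S5}$ extend $\Q{K}$ and $\Q{S5}$ with formulas $\exists X.\beta$, where the \emph{role} $X$ denotes a relation $X^{I(w)}\subseteq D\times D$. Such a formula holds at $(w,d)$ if $d$ has an $X^{I(w)}$-successor in $\beta^w$. Roles count as part of the signature, and $\exists$ serves as the universal role. The translation $^\dag$ into equality-free $\FOT$ replaces $p$ by $p(y,x)$, $\D$ by $\exists y$, and $\exists$ by $\exists x$. It identifies first-order structures with $\Q{S5}$-models in which $W=D$.

A world is \emph{within distance $k$} of $w$ if it is reachable from $w$ in at most $k$ steps. Let $\Box^{<k}\beta=\bigwedge_{0\le i<k}\Box^i\beta$ and $\Box^{\le k}\beta=\Box^{<k+1}\beta$. The sentence
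\[
\per_k(\beta)=\Box^{<k}\forall\big((\beta\to\Box\beta)\land(\neg\beta\to\Box\neg\beta)\big)
\]
holds at $w$ iff $\beta$ has the same extension at all worlds within distance $k$ of $w$.

\paragraph{Bisimulations.}
A relation between the points of two models is a \emph{$\sigma$-bisimulation} if, whenever it relates $(w,d)$ and $(w',d')$, the following conditions and their converses hold:
\begin{description}
\item[(a)] every predicate in $\sigma$ true at $(w,d)$ is true at $(w',d')$;
\item[(w)] if $wRv$, then $(v,d)$ is related to some $(v',d')$ with $w'R'v'$;
\item[(d)] every $(w,d_1)$ is related to some $(w',d_1')$;
\item[(r)] if $X\in\sigma$ and $(d,d_1)\in X^{I(w)}$, then $d_1'$ in (d) can be chosen with $(d',d_1')\in X^{I'(w')}$.
\end{description}
With two modalities, (w) is required for both. We write $(w,d)\sim(w',d')$ if some $\sigma$-bisimulation relates these points, and $w\sim w'$ if this holds for some $d,d'$. Bisimilar points satisfy the same $\sigma$-formulas, so bisimilar worlds satisfy the same $\sigma$-sentences.

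\paragraph{Tilings.}
A \emph{tiling system} $\T=(T,H_1,H_2)$ consists of a finite set $T$ and relations $H_\nu\subseteq T^2$. Let $\delta_1=(1,0)$ and $\delta_2=(0,1)$. A \emph{tiling} of $\mathbb N^2$ or of the torus $\mathbb Z_N^2$ is a map $\tau$ into $T$ with $(\tau(x),\tau(x+\delta_\nu))\in H_\nu$ for all $x$ and $\nu\in\{1,2\}$. Tileability of $\mathbb N^2$ is undecidable~\cite{Ber66}.

An \emph{$N$-solution} of $(\T,t_0)$ is a tiling of $\mathbb Z_N^2$ that uses the tile $t_0$. We rely on the standard encoding of time-bounded Turing machines by torus tilings~\cite[Theorem~6.1.2]{BGG97}. Its initial row can be forced from a single tile $t_0$ by giving each cell of that row its own copy of a tile. Hence, with $n$ in unary, the existence of an $N$-solution is \textsc{N2ExpTime}-hard for $N=2^{2^n}$, and \textsc{Tower}-hard when $N$ is a tower of $n$ twos. Here \textsc{Tower} is the class of problems decidable in time bounded by a tower of twos of elementary height, and hardness for it refers to elementary reductions~\cite{Sch16}.

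\section{Main Notions and Characterisations}\label{s:not}

\paragraph{Craig interpolants.}
Let $\sigma=\sig(\varphi)\cap\sig(\psi)$. A $\sigma$-formula $\chi$ is an \emph{interpolant} of $\varphi$ and $\psi$ in $L$ if $\varphi\to\chi$ and $\chi\to\psi$ belong to $L$. It is a \emph{global deductive interpolant} if $\varphi\models^g\chi$ and $\chi\models^g\psi$. Here $\varphi\models^g\chi$ means that $\chi$ holds everywhere in every model in which $\varphi$ holds everywhere.

Each of our reductions specifies $\sigma$ and two formulas $\varphi,\theta$ that share no symbols outside $\sigma$, and it outputs $\varphi$ and $\psi=\neg\theta$. We tacitly add tautologies so that both formulas contain all symbols of $\sigma$. We call $\varphi$ and $\theta$ \emph{$\sigma$-bisimulation consistent} in $L$ if they hold at $\sigma$-bisimilar points of two $L$-models. For $\Q{K}$ and $\Q{S5}$, part $(i)$ below is in~\cite[Section~3]{KWZ25}, and the same argument covers the other cases.

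\begin{lem}\label{l:crit}
Let $\sigma=\sig(\varphi)\cap\sig(\theta)$.

$(i)$ Let $L$ be $\Q{K}$, $\Q{K4}$, $\Q{S5}$, $\Q{S5}_2$ or $\ALC{K}$. Then $\varphi$ and $\neg\theta$ have no interpolant in $L$ iff $\varphi$ and $\theta$ are $\sigma$-bisimulation consistent in $L$.

$(ii)$ If $\varphi$ and $\neg\theta$ have no global deductive interpolant in $\Q{K}$, then $\varphi$ and $\theta$ hold at $\sigma$-bisimilar points of two models, with $\varphi$ true everywhere in the first.
\end{lem}
\begin{proof}
Bisimilar points clearly rule out an interpolant. Conversely, suppose there is none. View models as two-sorted first-order structures; the frame conditions are first-order. By compactness, the $\sigma$-consequences of $\varphi$ (global consequences in $(ii)$) hold together with $\theta$ at some point. By compactness again, the $\sigma$-theory of that point is satisfiable together with $\varphi$ (with $\varphi$ true everywhere in $(ii)$). Pass to $\omega$-saturated elementary extensions of the two models. Between these, agreement on all $\sigma$-formulas is a $\sigma$-bisimulation.
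\end{proof}

\paragraph{Explicit definitions.}
The next observation is also used in~\cite[Section~3]{KWZ25}. It transfers our lower bounds from the IEP to the EDEP.

\begin{lem}\label{l:def}
If $\varphi\to\psi\in L$, then a formula $\chi$ in the shared signature is an interpolant of $\varphi$ and $\psi$ iff $(\psi\to\varphi)\to(\psi\eq\chi)\in L$.
\end{lem}
\begin{proof}
Given $\varphi\to\psi$, the latter formula is propositionally equivalent to $(\varphi\to\chi)\land(\chi\to\psi)$.
\end{proof}

\section{The IEP and EDEP in $\Q{S5}$}\label{s:S5}

\subsection{Lower bound}\label{s:low}

Fix $\T$, $t_0$ and $n\ge1$, and let $N=2^{2^n}$. We first construct a sentence $\alpha(\bar u)$ with a tuple $\bar u$ of $n$ parameter predicates. Its other predicates are the tiles $t\in T$, predicates $p,b_1,b_2,q_1,q_2$, tuples $\bar\imath,\bar y$ of length $n$, and a tuple $\bar z$ of length $n+1$. At each point a tuple spells a binary number, and $[\bar u<\bar z]$, $[\bar\imath=\bar u]$, etc.\ denote polynomial-size Boolean formulas comparing these numbers. For $\nu=1,2$, put
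\begin{gather*}
B_\nu=\D(b_\nu\land[\bar\imath=\bar u]),\qquad C_\nu=\exists(p\land B_\nu),\\
\mathsf{inc}_\nu=([\bar u<\bar z]\to C_\nu\land\neg B_\nu)\land([\bar u=\bar z]\to\neg C_\nu\land B_\nu)\land([\bar u>\bar z]\to(C_\nu\eq B_\nu)).
\end{gather*}
Each domain element will stand for a cell of the torus. The formula $B_\nu$ gives bit number $\bar u$ of its $\nu$th coordinate, and $C_\nu$ gives the same bit for the cell marked by $p$. Let $\alpha(\bar u)$ be the conjunction, over $\nu=1,2$ and $t\in T$, of
\begin{align}
&\exists t_0\land\forall\D p\land\forall\textstyle\bigvee_{t'\in T}\big(t'\land\bigwedge_{t''\ne t'}\neg t''\big)\land\per_1(t)\land\per_1(B_\nu),\label{a1}\\
&\Box\forall\big(p\to(B_\nu\eq C_\nu)\big),\label{a2}\\
&\Box\exists q_\nu\land\Box\forall\big(q_\nu\to\mathsf{inc}_\nu\land(B_{3-\nu}\eq C_{3-\nu})\big),\label{a3}\\
&\Box\forall\big(q_\nu\land\exists(p\land t)\to\textstyle\bigvee_{(t,t')\in H_\nu}t'\big),\label{a4}\\
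&\Box\forall\big(\neg t\land\exists(p\land t)\land[\bar y=\bar u]\to\neg(B_1\eq C_1)\lor\neg(B_2\eq C_2)\big).\label{a5}
\end{align}
Note that $\md(\alpha)=2$. For $j<2^n$, let $\alpha_j$, $B_{\nu,j}$ and $C_{\nu,j}$ result from substituting the bits of $j$, as $\top$ and $\bot$, for $\bar u$.

\begin{lem}\label{l:alpha}
$(i)$ If $\bigwedge_{j<2^n}\alpha_j$ is satisfiable over some frame, then $(\T,t_0)$ has an $N$-solution.

$(ii)$ If $(\T,t_0)$ has an $N$-solution, then all $\alpha_j$ hold everywhere in some $\Q{S5}$-model with $W=D$.
\end{lem}
\begin{proof}
$(i)$ Suppose all $\alpha_j$ hold at $w$. Define $\mathit{pos}(d)\in\mathbb Z_N^2$ by letting bit $j$ of its $\nu$th coordinate be $1$ iff $d\in B_{\nu,j}^w$. By~\eqref{a1}, each $d$ has a unique tile at $w$, and its tile and bits are the same at all successors of $w$. Also, some successor $v_d$ has $d\in p^{v_d}$. By~\eqref{a2}, the sentences $C_{\nu,j}$ spell $\mathit{pos}(d)$ at $v_d$.

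By~\eqref{a3}, there is $d'\in q_\nu^{v_d}$. Let $z$ be the value of $\bar z$ at $(v_d,d')$, and apply~\eqref{a3} for every $j$. If $z<2^n$, the $\nu$th coordinate of $\mathit{pos}(d)$ ends in a $0$ followed by $z$ ones, and that of $\mathit{pos}(d')$ is obtained by flipping these $z+1$ bits. If $z\ge2^n$, the two coordinates are $N-1$ and $0$. The other coordinate is unchanged, so $\mathit{pos}(d')=\mathit{pos}(d)+\delta_\nu$. By~\eqref{a4}, the tiles of $d$ and $d'$ form a pair in $H_\nu$. In particular, $\mathit{pos}$ is onto.

Now let $d$ and $d'$ be any elements with different tiles, and let $j$ be the value of $\bar y$ at $(v_d,d')$. By the instance of~\eqref{a5} in $\alpha_j$, we have $\mathit{pos}(d)\ne\mathit{pos}(d')$. So the tile of an element depends only on its position. This defines a tiling, and it uses $t_0$ by~\eqref{a1}.

$(ii)$ Let $\tau$ be an $N$-solution, and let $W=D=\mathbb Z_N^2\times\{0,\dots,2^n-1\}$. At the point with world $(a,i)$ and element $(x,i')$, set:
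\begin{itemize}
\item[--] $t$ iff $\tau(x)=t$; \ $p$ iff $x=a$; \ $q_\nu$ iff $x=a+\delta_\nu$;
\item[--] $\bar\imath=i$, and $b_\nu$ iff bit $i$ of $x_\nu$ is $1$;
\item[--] if $x\ne a$, then $\bar y$ is a bit position at which $x_\nu$ and $a_\nu$ differ for some $\nu$;
\item[--] if $x=a+\delta_\nu$, then $\bar z$ is the number of trailing ones of $a_\nu$.
\end{itemize}
Unspecified tuples have value $0$. Then $B_{\nu,j}$ and $C_{\nu,j}$ give bit $j$ of $x_\nu$ and of $a_\nu$, respectively, and \eqref{a1}--\eqref{a5} follow.
\end{proof}

We now compress the conjunction of the $\alpha_j$ into an instance of the IEP. Let $\sigma$ consist of the predicates of the $\alpha_j$ and a new predicate $e$. For a formula $\beta$, obtain $\beta^e$ by recursively replacing $\exists\xi$ with $\exists(e\land\xi)$ and $\D\xi$ with $\D(e\land\xi)$. Take a second parameter tuple $\bar u'$. Let $\mathcal U$ be the set of the $2n$ predicates in $\bar u,\bar u'$, and put $\hat u=\exists(e\land u)$ for $u\in\mathcal U$. Define $\varphi$ as the conjunction, over $u\in\mathcal U$, of
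\begin{align}
&\per_3(u)\land\Box^{\le3}\forall\big(e\to(u\eq\hat u)\big),\label{f1}\\
&\forall\D e\land\Box\exists\big((u\eq\neg\hat u)\land\textstyle\bigwedge_{u_1\in\mathcal U\setminus\{u\}}(u_1\eq\hat u_1)\big),\label{f2}\\
&\Box\forall\big(e\to\alpha(\bar u)^e\land\alpha(\bar u')^e\big).\label{f3}
\end{align}
With one more predicate $h$, let
\begin{align*}
\theta&=\per_3(h)\land\Box^{\le3}\big(\forall(e\eq h)\lor\forall(e\eq\neg h)\big)\land\D\forall(e\eq h)\land\D\forall(e\eq\neg h),\\
\chi&=\textstyle\bigwedge_{j,j'<2^n}\exists\Box(e\to\alpha_j^e\land\alpha_{j'}^e).
\end{align*}
The sentences $\varphi$ and $\theta$ are computable in polynomial time. The exponentially long $\sigma$-sentence $\chi$ is our candidate interpolant.

\begin{lem}\label{l:chi}
Both $\varphi\to\chi$ and $\varphi\to\neg\theta$ belong to $\Q{K}$.
\end{lem}
\begin{proof}
Let $w\models\varphi$. The \emph{colour} of $d$ is the pair of values of $\bar u,\bar u'$ at $(w,d)$. By~\eqref{f1}, colours do not change within distance $3$ of $w$, and at each world within this distance all elements satisfying $e$ have the same colour. By~\eqref{f2}, the set of colours that occur is closed under flipping any one bit. So all $4^n$ colours occur.

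Given $j,j'$, take $d$ of colour $(j,j')$ and a successor $v$ of $w$ with $d\in e^v$. Evaluating $\alpha(\bar u)^e\land\alpha(\bar u')^e$ at $(v,d)$ only involves $e$-points within distance $3$ of $w$. Each step keeps either the element or the world, so all these points have colour $(j,j')$. Hence~\eqref{f3} gives $\alpha_j^e\land\alpha_{j'}^e$ at $(v,d)$, and $w\models\chi$.

If also $w\models\theta$, then the extensions of $e$ at two successors of $w$ cover $D$. At most two colours would occur, which is impossible.
\end{proof}

\begin{lem}\label{l:two}
If $\chi\land\theta$ is satisfiable over some frame, then so is $\bigwedge_{j<2^n}\alpha_j$.
\end{lem}
\begin{proof}
Let $\M,w\models\chi\land\theta$, and put $D_1=h^w$ and $D_0=D\setminus D_1$. Let $W_k$ be the set of worlds within distance $3$ of $w$ at which the extension of $e$ is $D_k$. By $\theta$, every world within this distance is in $W_0\cup W_1$, and $w$ has a successor $v_k\in W_k$ for $k=0,1$. If $D_k\ne\emptyset$, let $\M_k$ be the restriction of $\M$ to $W_k$ and $D_k$.

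Suppose $y\in W_k$ is reachable from $w$ in $i$ steps, $d\in D_k$ and $\md(\beta)\le3-i$. Then
\[
\M,y,d\models\beta^e\quad\text{iff}\quad\M_k,y,d\models\beta.
\]
This follows by induction on $\beta$, because $e^y=D_k$ and, if $i<3$, a successor $y'$ of $y$ has $d\in e^{y'}$ iff $y'\in W_k$.

Suppose that neither $\M_0,v_0$ nor $\M_1,v_1$ satisfies all $\alpha_j$. Choose $j_k$ with $\M_k,v_k\not\models\alpha_{j_k}$, taking any $j_k$ if $D_k=\emptyset$. By $\chi$, some $d$ satisfies $\Box(e\to\alpha_{j_0}^e\land\alpha_{j_1}^e)$ at $w$. Let $d\in D_k$. Then $\alpha_{j_k}^e$ holds at $(v_k,d)$, so $\M_k,v_k\models\alpha_{j_k}$, a contradiction.
\end{proof}

\begin{lem}\label{l:copies}
If $(\T,t_0)$ has an $N$-solution, then $\varphi$ and $\neg\theta$ have no interpolant in $\Q{S5}$, and $\varphi^\dag$ and $\neg\theta^\dag$ have none in $\FOT$ with equality.
\end{lem}
\begin{proof}
Let $\mathfrak B$ be the model from Lemma~\ref{l:alpha}$(ii)$, with $W=D=A$. For a set $J$, let $\mathfrak B^J$ be the $\Q{S5}$-model with $A\times J$ as both its worlds and its domain. At the point $((a,k),(x,k'))$, all predicates in $\sigma$ are false if $k\ne k'$. If $k=k'$, then $e$ is true and the other predicates in $\sigma$ are as at $(a,x)$ in $\mathfrak B$. So $\beta^e$ is evaluated at an $e$-point as $\beta$ is in $\mathfrak B$, for all $\beta$ over $\sigma\setminus\{e\}$.

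For $J=\{0,\dots,2^n-1\}^2$, let $\bar u,\bar u'$ spell $k'$ at every point with element $(x,k')$. Then $\varphi$ holds everywhere in $\mathfrak B^J$. For $J'=\{0,1\}$, let $h$ hold of $(x,k')$ iff $k'=1$. Then $\theta$ holds everywhere in $\mathfrak B^{J'}$.

Relate $((a,k),(x,k'))$ in $\mathfrak B^J$ to $((a,l),(x,l'))$ in $\mathfrak B^{J'}$ whenever $k=k'\Leftrightarrow l=l'$. Since $|J|,|J'|\ge2$, this is a $\sigma$-bisimulation. In the corresponding first-order structures, related pairs also agree on $x=y$ and on $P(x,y)$, $P(x,x)$, $P(y,y)$ for all $P\in\sigma$. With (w) and (d), an induction shows that they agree on all $\FOT$-formulas over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If there is no $N$-solution, then $\chi$ is an interpolant of $\varphi$ and $\neg\theta$ in $\Q{K}$, by Lemmas~\ref{l:alpha}$(i)$, \ref{l:chi} and~\ref{l:two}. It is then an interpolant in every extension of $\Q{K}$, and $\chi^\dag$ is an equality-free interpolant of $\varphi^\dag$ and $\neg\theta^\dag$. If there is an $N$-solution, Lemma~\ref{l:copies} excludes interpolants in all logics contained in $\Q{S5}$ and in both versions of $\FOT$. As $\varphi$ and $\theta$ contain no roles, the case of $\ALC{S5}$ coincides with that of $\Q{S5}$. This proves hardness of the IEP. Hardness of the EDEP follows from Lemmas~\ref{l:chi} and~\ref{l:def}.

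Membership in \textsc{coN2ExpTime} is proved in~\cite{JW21} for $\FOT$ with equality, and in~\cite{KWZ25} for equality-free $\FOT$, $\Q{S5}$ and $\ALC{S5}$.
\end{proof}

In a $\Q{S5}$-model, the truth of $\varphi$ and $\theta$ does not depend on the point. So the lower bound for $\FOT$ already holds for sentences.

\subsection{Upper bound for few shared predicates}\label{s:few}

We now prove Theorem~\ref{t2}. Fix arbitrary formulas $\varphi,\psi$ of total length $\ell$, and let $\sigma=\sig(\varphi)\cap\sig(\psi)$ and $s=|\sigma|$. Let $\Sigma$ be the set of their subformulas, closed under single negation.

A \emph{type} is a pair $(i,\Gamma)$ with a \emph{tag} $i\in\{1,2\}$ and a set $\Gamma\subseteq\Sigma$ that respects the Boolean connectives. We also require that $\xi\in\Gamma$ implies $\exists\xi\in\Gamma$ whenever $\exists\xi\in\Sigma$, and likewise for $\D\xi$. The \emph{world part} of the type consists of $i$ and the formulas $\exists\xi\in\Gamma$. Its \emph{domain part} consists of $i$ and the formulas $\D\xi\in\Gamma$. Its \emph{label} is $\Gamma\cap\sigma$. Let $k=2^{O(\ell)}$ be the number of types.

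A \emph{world mosaic} $P$ is a set of world parts in which both tags occur, and a \emph{domain mosaic} $Q$ is defined likewise. A label $\lambda$ is \emph{admissible} for $(P,Q)$ if
\begin{itemize}
\item[--] each $x\in P$ is the world part of a type with label $\lambda$ and domain part in $Q$, and
\item[--] each $y\in Q$ is the domain part of a type with label $\lambda$ and world part in $P$.
\end{itemize}
A type is \emph{available} for $(P,Q)$ if its parts lie in $P$ and $Q$ and its label is admissible. A \emph{system} is a set $\mathcal P$ of world mosaics and a set $\mathcal Q$ of domain mosaics such that:
\begin{description}
\item[(s1)] if $x\in P\in\mathcal P$ and $y\in Q\in\mathcal Q$ have the same tag, then some type with parts $x,y$ is available for $(P,Q)$;
\item[(s2)] if $\exists\xi$ belongs to $x\in P\in\mathcal P$, then some type containing $\xi$ with world part $x$ is available for $(P,Q)$, for some $Q\in\mathcal Q$; and symmetrically for $\D\xi$ in $y\in Q\in\mathcal Q$;
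\item[(s3)] for some $P\in\mathcal P$ and $Q\in\mathcal Q$, there are available types $(1,\Gamma_1)$ and $(2,\Gamma_2)$ with the same label such that $\varphi\in\Gamma_1$ and $\psi\notin\Gamma_2$.
\end{description}

\begin{lem}\label{l:sys}
The formulas $\varphi$ and $\neg\psi$ are $\sigma$-bisimulation consistent in $\Q{S5}$ iff a system exists.
\end{lem}
\begin{proof}
$(\Rightarrow)$ Take witnessing models $\M_1,\M_2$ and give the points of $\M_i$ their types with tag $i$. The world part depends only on the world, and the domain part only on the element. Consider $\sim$ within and between the two models, and write $d\sim d'$ if $(w,d)\sim(w',d')$ for some $w,w'$. By (d) and (w), $\sim$ is an equivalence relation on worlds and on elements, and each class meets both models. Let $P(w)$ and $Q(d)$ collect the parts occurring in the classes of $w$ and $d$.

If $w'\sim w$, then (d) gives $d'$ with $(w',d')\sim(w,d)$, and symmetrically for elements. So the type of $(w,d)$ is available for $(P(w),Q(d))$. The sets $P(w)$ and $Q(d)$ therefore form a system. For (s1), take the point formed by a world and an element that realise $x$ and $y$ in the two classes. Conditions (s2) and (s3) are witnessed by points of the models.

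$(\Leftarrow)$ The worlds of $\M_i$ are the triples $(P,x,g)$ with $x\in P\in\mathcal P$ of tag $i$ and $g\in\mathbb Z_k$. Its elements are the analogous triples $(Q,y,g')$. For all such $P,x,Q,y$, use (s1) to fix a surjection from $\mathbb Z_k$ onto the types with parts $x,y$ available for $(P,Q)$. Assign to the point $((P,x,g),(Q,y,g'))$ the image of $g+g'$, and interpret the predicates according to this type. Varying only $g$, or only $g'$, runs through all these types. By induction, each point satisfies exactly the formulas of $\Sigma$ in its type: (s2) supplies witnesses for $\exists$ and $\D$, and the closure condition on types gives the converse.

Relate two points if they have the same $P$, $Q$ and label. The label of any point is admissible for its pair of mosaics. The two clauses of admissibility thus give (d) and (w), so this is a $\sigma$-bisimulation. By (s3), it relates a point satisfying $\varphi$ to one satisfying $\neg\psi$.
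\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The idea is to cover the pairs of mosaics that violate (s1) by few rectangles. An \emph{obstacle} consists of a world part $x$ and a domain part $y$ with the same tag, together with a world or domain part $z_\lambda$ for each label $\lambda$ of a type with parts $x,y$. For an obstacle $o$, let $\mathcal A_o$ be the set of world mosaics $P$ such that
\begin{itemize}
\item[--] $P$ contains $x$ and every $z_\lambda$ that is a world part;
\item[--] if $z_\lambda$ is a domain part, then no type with label $\lambda$ and domain part $z_\lambda$ has its world part in $P$.
\end{itemize}
Define the set $\mathcal B_o$ of domain mosaics symmetrically. Then $(P,Q)\in\mathcal A_o\times\mathcal B_o$ says exactly that $x\in P$, $y\in Q$, and each $z_\lambda$ witnesses that $\lambda$ is not admissible. Hence (s1) holds iff, for every $o$, we have $\mathcal P\cap\mathcal A_o=\emptyset$ or $\mathcal Q\cap\mathcal B_o=\emptyset$. The number of obstacles is $K\le k^2(2k)^{2^s}=2^{O(\ell2^s)}$.

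The algorithm tries all $2^K$ ways of discarding one of $\mathcal A_o,\mathcal B_o$ for each $o$. For each choice, it starts with all remaining mosaics, repeatedly deletes those that violate (s2), and then tests (s3). If the test succeeds, it has found a system. Conversely, if a system exists, then some choice discards none of its mosaics. These are never deleted, so the test succeeds. There are at most $2^{k+1}$ mosaics, which gives the time bound. Correctness follows from Lemmas~\ref{l:crit} and~\ref{l:sys}.

For hardness, the shared signature in the reduction of~\cite[Section~4.2]{KWZ25} depends only on the simulated alternating Turing machine. One fixed machine with a \textsc{2ExpTime}-hard language suffices.
\end{proof}

\section{The IEP and EDEP in $\Q{K}$ are \textsc{Tower}-complete}\label{s:K}

\subsection{Pointers}

The remaining lower bounds use two devices. The first forces many bisimilar worlds, in which a non-shared predicate $m$ points at different elements. The second makes $m$ coincide with a $\sigma$-formula, so that whatever is required of $m$ becomes a statement in $\sigma$. Let $c,e,p\in\sigma$ and $h,m\notin\sigma$, and put
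\[
\cpy=\forall\big((c\to\Box h)\land(\neg c\to\Box\neg h)\big),\qquad
\boxdot\beta=\big(c\to\Box(e\to\beta)\big)\land\big(\neg c\to\Box(\neg e\to\beta)\big).
\]
For $wRv$, say that $(v,d)$ \emph{matches} $(w,d)$ if $d\in e^v\Leftrightarrow d\in c^w$. Thus $\boxdot\beta$ says that $\beta$ holds at all matching points.

\begin{lem}\label{l:point}
Let $\N,w\models\cpy$, and let $v$ be a successor of $w$ satisfying $\forall(e\eq h)$ and a $\sigma$-sentence $\gamma$. Let $z\sim w$ and $\M,z\models\forall\boxdot(\gamma\to m)$. Then, for every $\sigma$-formula $\beta$ with $v\models\exists\beta$, the world $z$ has a successor $z'\sim v$ with $z'\models\exists(m\land\beta)$.
\end{lem}
\begin{proof}
Take $d\in\beta^v$. The point $(v,d)$ matches $(w,d)$. By (d) and (w), there are $d'$ and a successor $z'$ of $z$ with $(z,d')\sim(w,d)$ and $(z',d')\sim(v,d)$. Then $(z',d')$ matches $(z,d')$ and satisfies $\gamma\land\beta$. So it satisfies $m$.
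\end{proof}

Next, define
\begin{align*}
\name_k(\beta)&=\exists\beta\land\per_k(\beta)\land\Box^{<k}\D\forall(p\eq\beta),\\
\ptr_k(m)&=\exists\neg m\land\per_k(m)\land\Box\big(\exists(p\land m)\to\forall(p\eq m)\big).
\end{align*}
The truth of $\name_k(\beta)$ at $z$ depends only on the extensions of $\beta$ and $p$ within distance $k$ of $z$. It implies $\name_{k-i}(\beta)$ at all worlds reachable in $i\le k$ steps. Also, $\ptr_k(m)$ implies $\ptr_{k'}(m)$ for $k'\le k$.

\begin{lem}\label{l:pin}
If $k\ge1$ and $z\models\name_k(\beta)\land\ptr_k(m)\land\exists(m\land\beta)$, then $m$ and $\beta$ have the same extension at all worlds within distance $k$ of $z$.
\end{lem}
\begin{proof}
Some successor $u$ of $z$ has $p^u=\beta^u=\beta^z$. This set meets $m^z=m^u$, so it equals $m^u$. Thus $m^z=\beta^z$, and neither extension changes within distance $k$.
\end{proof}

\subsection{Lower bound}

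Let $V_0=\emptyset$, let $V_{i+1}$ be the power set of $V_i$, and let $V_\omega=\bigcup_iV_i$. A \emph{bounded formula} is built from atoms $x\in y$ using $\neg$, $\land$ and quantifiers $\exists x{\in}y$. Its \emph{solutions} are the tuples in $V_\omega$ that satisfy it.

\begin{lem}\label{l:hf}
It is \textsc{Tower}-hard to decide, given $n\ge1$ in unary and a bounded formula $\eta$ all of whose solutions consist of elements of $V_n$, whether $\eta$ has a solution.
\end{lem}
\begin{proof}
Given $(\T,t_0)$ and $k\ge3$, we express the existence of a $|V_k|$-solution. Note that $|V_k|$ is a tower of $k-1$ twos. Equality, $y'=y\cup\{z\}$ and Kuratowski pairing have fixed bounded definitions. Let $\mathit{rk}_0$ and $<_0$ be false, and put
\[
\mathit{rk}_{i+1}(x)=\forall y{\in}x\ \mathit{rk}_i(y),\qquad
(x<_{i+1}y)=\exists z{\in}y\,\big(z\notin x\land\forall z'{\in}x\,(z'\notin y\to z'<_iz)\big).
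\]
These formulas have polynomial size. By induction, $\mathit{rk}_i$ defines $V_i$, and $<_i$ linearly orders $V_i$: a set $x$ precedes $y$ iff the largest element of their symmetric difference lies in $y$.

The formula $\eta$ has free variables $g$ and $x_t$ for $t\in T$. It says that $\mathit{rk}_{k+1}(g)$, that $\emptyset\in g$, and that $y\cup\{z\}\in g$ for all $y,z\in g$ with $\mathit{rk}_{k-1}(z)$. This holds iff $g=V_k$. It further says that the $x_t$ partition $g\times g$, that $x_{t_0}\ne\emptyset$, and that $H_1,H_2$ are respected along the cyclic successor relation of $<_k$ on $g$. All quantifiers can be bounded, and all solutions lie in $V_{k+3}$.
\end{proof}

Fix such $n$ and $\eta(x_1,\dots,x_l)$. Rename variables so that a quantifier in the scope of $i$ others binds $x_{l+i+1}$, and let $r$ be the largest index used. Put $\kappa=3n+r$ and $\sigma=\{c,e,p,q\}$. Take further predicates $m_1,\dots,m_{n+r}$, and write $\mu_i$ for $m_{n+i}$. Translate bounded formulas into sentences by letting $^\#$ commute with the Booleans and setting
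\[
(x_i\in x_j)^\#=\D\big(\forall(p\eq\mu_i)\land\exists(q\land\mu_j)\big),\qquad
(\exists x_i{\in}x_j\,\zeta)^\#=\D\big((x_i\in x_j)^\#\land\zeta^\#\big).
\]
Let $\adj_k=\Box\big(q\eq\exists(q\land m_k)\lor\exists(p\land m_{k-1})\big)$. If $m_k$ and $m_{k-1}$ point at sets $b$ and $a$, this formula will describe $b\cup\{a\}$. Define $\varphi$ as the conjunction of
\begin{align}
&\Box^{k-1}\forall\boxdot m_k &&\text{for }1\le k\le n,\label{k1}\\
&\Box^{k-1}\forall\D m_k &&\text{for }n<k\le n+r,\label{k2}\\
&\Box^k\ptr_\kappa(m_k) &&\text{for }1\le k\le n+r,\label{k3}\\
&\Box^k\name_{\kappa-2k}(\Box\neg q) &&\text{for }1\le k\le n,\label{k4}\\
&\Box^k\name_{\kappa-2k}(\adj_k) &&\text{for }2\le k\le n,\label{k5}\\
&\Box^{n+l}\neg\eta^\#,\label{k6}
\end{align}
and let $\theta=\Box^{<n}\big(\cpy\land\D\forall(e\eq h)\big)$. Both have polynomial size. The implication $\varphi\to\neg\theta$ is valid: $\theta$ gives a successor all of whose points match, and there \eqref{k1} and \eqref{k3} give $\forall m_1$ and $\exists\neg m_1$.

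\begin{lem}\label{l:Kmodels}
If $\eta$ has no solution, then $\varphi$ and $\theta$ are $\sigma$-bisimulation consistent in $\Q{K}$.
\end{lem}
\begin{proof}
For a set $F$ of functions $V_\omega\to\{0,1\}$, define $\M(F)$ as follows. Its worlds of \emph{level} $k\ge0$ are the tuples $(a;f_1,\dots,f_k)$ with $a\in V_\omega$ and $f_i\in F$. The successors of such a world are all $(a';f_1,\dots,f_k,f)$. The domain is $V_\omega\times\{0,1\}^{\mathbb N}$. At the world $(a;f_1,\dots,f_k)$ and the element $(x,s)$, set:
\begin{itemize}
\item[--] $p$ iff $x=a$; \ $q$ iff $a\in x$; \ $c$ iff $s_k=1$;
\item[--] $e$ iff $k\ge1$ and $f_k(x)=s_{k-1}$; \ $h$ iff $k\ge1$ and $s_{k-1}=1$;
\item[--] $m_i$ iff $i\le k$ and $f_i(x)=1$.
\end{itemize}
A point at level $k\ge1$ matches its predecessors iff $f_k(x)=1$. Let $F_1$ consist of the characteristic functions of singletons, and let $F_2$ consist of the two constant functions. Then $\theta$ holds at level $0$ of $\M(F_2)$, as witnessed by the constant $1$.

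Consider $\M(F_1)$, and write $[y]=\{y\}\times\{0,1\}^{\mathbb N}$. If $f_i$ is the characteristic function of $\{y_i\}$, then $m_i$ has extension $[y_i]$ at that world and all its descendants. For every $y$, every world has a successor at which $p$ has extension $[y]$. The extension of $\Box\neg q$ is $[\emptyset]$, and from level $k$ on that of $\adj_k$ is $[y_k\cup\{y_{k-1}\}]$. This gives \eqref{k1}--\eqref{k5} at level $0$. By induction on bounded formulas, $\eta^\#$ holds at level $n+l$ iff $(y_{n+1},\dots,y_{n+l})$ is a solution of $\eta$. So \eqref{k6} holds too.

Relate a point of $\M(F_1)$ to a point of $\M(F_2)$ if they have the same level $k$, the same $a$ and $x$, the same bits $s_i$ for all $i\ge k$, and the same truth value of $e$. Condition (a) is clear. For (d), keep $x$ and the bits $s_i$ with $i\ge k$, and if $k\ge1$ choose $s_{k-1}$ so that $e$ agrees. For (w), answer a successor given by $a',f$ with one given by $a',f'$, where $f'(x)=f(x)$. Such an $f'$ exists because both $F_1$ and $F_2$ take both values at every $x$.
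\end{proof}

\begin{lem}\label{l:Ksound}
If $\varphi$ and $\theta$ are $\sigma$-bisimulation consistent in $\Q{K}$, then $\eta$ has no solution.
\end{lem}
\begin{proof}
Let $\M,z_0\models\varphi$, $\N,w_0\models\theta$ and $z_0\sim w_0$. Choose a path $w_0,\dots,w_n$ in $\N$ with $w_k\models\forall(e\eq h)$ for $k\ge1$. A \emph{$k$-copy} is a world of $\M$ that is reachable from $z_0$ in exactly $k$ steps and is bisimilar to $w_k$. By (w), $k$-copies exist. Lemma~\ref{l:point} with $\gamma=\top$ and~\eqref{k1} give, for $1\le k\le n$:
\begin{itemize}
\item[$(*)$] if $\beta$ is a $\sigma$-formula and $w_k\models\exists\beta$, then every $(k-1)$-copy has a successor that is a $k$-copy and satisfies $\exists(m_k\land\beta)$.
\end{itemize}
Define $\sigma$-formulas $\eps_b$, for $b\in V_\omega$, by $\in$-recursion:
\[
\eps_b=\Box\big(q\eq\textstyle\bigvee_{a\in b}\exists(p\land\eps_a)\big).
\]
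Directly from this definition we obtain:
\begin{itemize}
\item[$(**)$] if $\eps_b^y\ne\emptyset$ and $u$ is a successor of $y$, then $q^u$ meets $\eps_b^y$ iff $p^u$ meets $\eps_a^u$ for some $a\in b$.
\end{itemize}

\emph{Step 1: $w_k\models\name_{\kappa-2k}(\eps_b)$ for all $1\le k\le n$ and $b\in V_k$.} We use induction on $k$ and, within it, on $|b|$. As $\eps_\emptyset$ is equivalent to $\Box\neg q$, the case $b=\emptyset$ follows from~\eqref{k4}. Now consider $b\cup\{a\}\in V_k$ with $a\notin b$. Then $a\in V_{k-1}$ and $k\ge2$. Put $K=\kappa-2k$.

By the induction hypotheses and two uses of $(*)$, there is a $(k-1)$-copy satisfying $\exists(m_{k-1}\land\eps_a)$ with a successor $z$ that is a $k$-copy and satisfies $\exists(m_k\land\eps_b)$. These two worlds satisfy $\name_{K+2}(\eps_a)$ and $\name_K(\eps_b)$, respectively. By~\eqref{k3} and Lemma~\ref{l:pin}, $m_{k-1}$ agrees with $\eps_a$ within distance $K+1$ of $z$, and $m_k$ agrees with $\eps_b$ within distance $K$ of $z$.

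Let $y$ be within distance $K$ of $z$, and let $u$ be a successor of $y$. By~\eqref{k3}, $m_k^u=m_k^y=\eps_b^y\ne\emptyset$. By $(**)$, the sentence $\exists(q\land m_k)\lor\exists(p\land m_{k-1})$ is then equivalent at $u$ to $\bigvee_{a'\in b\cup\{a\}}\exists(p\land\eps_{a'})$. Hence $\adj_k$ and $\eps_{b\cup\{a\}}$ have the same extension at $y$. By~\eqref{k5}, $z\models\name_K(\eps_{b\cup\{a\}})$. This is a $\sigma$-sentence, so it holds at $w_k$.

\emph{Step 2: the named sets are disjoint.} Fix an $n$-copy $z$. It satisfies $\name_{n+r}(\eps_a)$ for all $a\in V_n$. So $\eps_a$ has the same nonempty extension $E_a$ at all worlds within distance $n+r$ of $z$. Every world within distance $r$ of $z$ has a successor $u$ with $p^u=E_a$.

We show by induction on $j\le n$ that $E_a\cap E_b=\emptyset$ for distinct $a,b\in V_j$. We may assume that there is $a'\in a\setminus b$. Take a successor $u$ of $z$ with $p^u=E_{a'}$. By the definition of $\eps_a$, we have $E_a\subseteq q^u$. By the induction hypothesis, $p^u$ meets no $E_{b'}$ with $b'\in b$. So $q^u\cap E_b=\emptyset$ by $(**)$.

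\emph{Step 3: evaluating $\eta$.} Let $y$ be reachable from $z$ in exactly $i\le r$ steps. Say that $y$ \emph{encodes} $\bar a=(a_1,\dots,a_i)\in V_n^i$ if each $\mu_j$, $j\le i$, has extension $E_{a_j}$ at all worlds within distance $r+1-i$ of $y$. Thus $z$ encodes the empty tuple. Suppose $y$ encodes $\bar a$, $i<r$ and $a\in V_n$. By~\eqref{k3} and Lemma~\ref{l:pin}, every successor of $y$ at which $\mu_{i+1}$ meets $E_a$ encodes $(\bar a,a)$. By~\eqref{k2}, there is such a successor.

We claim that if $y$ encodes $\bar a$ and $\zeta$ is a subformula of $\eta$ in the scope of exactly $i-l$ quantifiers, then $y\models\zeta^\#$ iff $\zeta(\bar a)$ is true. The proof is by induction on $\zeta$, and the Boolean cases are trivial.

By $(**)$, $(x_j\in x_{j'})^\#$ holds at $y$ iff, for some successor $u$, the set $p^u$ equals $E_{a_j}$ and meets $E_a$ for some $a\in a_{j'}$. By Step~2, this is equivalent to $a_j\in a_{j'}$.

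Let $\zeta=\exists x_{i+1}{\in}x_j\,\zeta_1$. If $a\in a_j$ witnesses $\zeta(\bar a)$, then $a\in V_n$, and a successor encoding $(\bar a,a)$ witnesses $\zeta^\#$. Conversely, let a successor $y'$ of $y$ satisfy $(x_{i+1}\in x_j)^\#\land\zeta_1^\#$. By $(**)$, $y'$ has a successor $u$ at which $p^u=\mu_{i+1}^u$ meets $E_a$ for some $a\in a_j$. By~\eqref{k3}, $\mu_{i+1}^u=\mu_{i+1}^{y'}$. So $y'$ encodes $(\bar a,a)$, and $\zeta_1(\bar a,a)$ is true by the induction hypothesis. This proves the claim.

Every tuple in $V_n^l$ is encoded by a world reachable from $z$ in $l$ steps. By~\eqref{k6}, none of these tuples is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemmas~\ref{l:crit}, \ref{l:Kmodels} and~\ref{l:Ksound}, $\varphi$ and $\neg\theta$ have an interpolant iff $\eta$ has a solution. Hardness follows from Lemmas~\ref{l:hf} and~\ref{l:def}.

For the upper bound we use~\cite[Section~7]{KWZ25}. Let $\varphi,\psi$ have modal depth at most $k$ and shared signature $\sigma$. They have no interpolant iff some characteristic formula of a $\sigma$-bisimulation type of depth $k$ is satisfiable both with $\varphi$ and with $\neg\psi$. A characteristic formula of depth $k+1$ is determined by a member of $2^\sigma\times2^{C}$ and a set of such members, where $C$ is the set of characteristic formulas of depth $k$. So all candidates can be listed in time bounded by a tower of height $O(k+|\sigma|)$. As satisfiability is in \textsc{NExpTime}~\cite{Mar99}, the IEP is in \textsc{Tower}. The EDEP reduces to it in polynomial time~\cite[Section~3]{KWZ25}.

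Finally, an elementary bound on the size of interpolants would give an elementary algorithm by exhaustive search. No \textsc{Tower}-hard problem has one.
\end{proof}

\section{The IEP and EDEP in $\Q{S4}$, $\Q{S5}_2$ and $\ALC{K}$ are Undecidable}\label{s:und}

In $\Q{K}$, each use of $\D$ to name a new element consumes modal depth. In the logics of Theorem~\ref{t4} this restriction disappears, and one pointer can traverse an infinite grid.

Fix a tiling system $\T$. For $\nu=1,2$, define an operator $S_\nu$ in one of two ways:
\[
S_\nu\beta=\D\big(q_\nu\land\exists(p\land\beta)\big)\quad\text{(\emph{modal version})},\qquad
S_\nu\beta=\exists X_\nu.\beta\quad\text{(\emph{role version})}.
\]
Let $\sigma$ consist of $c,e,p,o$, the tiles, and either $q_1,q_2$ or $X_1,X_2$. Let $\Psi$ be the conjunction, over $\nu=1,2$, of
\begin{align}
&\ptr_1(m)\land\name_1(o)\land\name_1(S_\nu m)\land\forall\textstyle\bigwedge_{t\ne t'}\neg(t\land t'),\label{u1}\\
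&\forall(S_1S_2m\eq S_2S_1m)\land\textstyle\bigvee_{(t,t')\in H_\nu}\big(\forall(m\to t)\land\forall(S_\nu m\to t')\big).\label{u2}
\end{align}
With $\gamma=\forall\neg c$, put
\[
\Phi=\big(\exists c\to\forall\boxdot(\gamma\to m)\big)\land(\gamma\to\Box\gamma\land\Psi),\qquad
\theta=\exists c\land\cpy\land\D\big(\gamma\land\forall(e\eq h)\big).
\]
We treat four cases together.
\begin{description}
\item[(A)] Global deductive interpolants in $\Q{K}$: modal version, $\varphi=\Phi$.
\item[(B)] Logics between $\Q{K4}$ and $\Q{S4}$: modal version, $\varphi=\Phi\land\Box\Phi$.
\item[(C)] $\ALC{K}$: role version, $\varphi=\Phi\land\Box\Phi$.
\item[(D)] $\Q{S5}_2$: modal version, $\varphi=\forall\boxdot(\gamma\to m)\land\Box_1(\gamma\to\Box_2\Psi)$. Here $\boxdot$ and $\theta$ use the first modality, and $\Psi$ uses the second.
\end{description}
In (B)--(D), $\varphi\to\neg\theta$ is valid, because the successor required by $\theta$ would satisfy both $\forall m$ and $\exists\neg m$.

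\begin{lem}\label{l:usound}
If $\varphi$ and $\neg\theta$ have no interpolant (no global one in \textup{(A)}, none in $\Q{K4}$ in \textup{(B)}), then $\T$ tiles $\mathbb N^2$.
\end{lem}
\begin{proof}
Lemma~\ref{l:crit} gives $\M,z\models\varphi$ and $\N,w\models\theta$ with $z\sim w$, where $\varphi$ holds everywhere in case (A). Let $v$ be a successor of $w$ satisfying $\gamma\land\forall(e\eq h)$. Since $z\models\exists c$, we have $z\models\forall\boxdot(\gamma\to m)$.

Call a successor $z'$ of $z$ a \emph{copy} if $z'\sim v$. Copies exist and satisfy $\gamma$. So $\Psi$ holds at every copy and, except in case (C), at all worlds reachable from it. In case (D), the worlds $v$ and $z'$ are successors under the first relation, while reachability, $\name_k$ and $\ptr_k$ refer to the second.

Let $k$ range over all positive integers, except that $k=1$ in case (C). Every copy satisfies $\ptr_k(m)$, $\name_k(o)$ and $\name_k(S_\nu m)$. Call a $\sigma$-formula $\beta$ \emph{named} if $v\models\name_k(\beta)$ for all such $k$. Then $o$ is named.

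Let $\beta$ be named. By Lemma~\ref{l:point}, some copy $z'$ satisfies $\exists(m\land\beta)$. By Lemma~\ref{l:pin}, $m$ and $\beta$ agree at all worlds reachable from $z'$; in case (C), they agree at $z'$ and its successors. Hence $\name_k(S_\nu m)$ and~\eqref{u2} remain true at $z'$ when $m$ is replaced by $\beta$. In case (C) this uses that $S_\nu$ does not leave the current world. The resulting $\sigma$-sentences hold at $v$. So $S_1\beta$ and $S_2\beta$ are named, and $v$ satisfies~\eqref{u2} with $\beta$ in place of $m$.

It follows that all $G_{i,j}=S_1^iS_2^jo$ are named. For named formulas, write $\beta\approx\beta'$ if $\beta^v=\beta'^{\,v}$. Such formulas also agree at all successors of $v$, so $S_\nu\beta\approx S_\nu\beta'$. We have $S_1G_{i,j}=G_{i+1,j}$ and $S_2G_{0,j}=G_{0,j+1}$. By induction on $i$,
\[
S_2G_{i+1,j}=S_2S_1G_{i,j}\approx S_1S_2G_{i,j}\approx S_1G_{i,j+1}=G_{i+1,j+1}.
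\]
The tiles are disjoint at $v$ by~\eqref{u1}, and $G_{i,j}^v\ne\emptyset$. By~\eqref{u2}, there is thus a unique tile $\tau(i,j)$ whose extension at $v$ contains $G_{i,j}^v$, and $\tau$ respects $H_1$ and $H_2$.
\end{proof}

\begin{lem}\label{l:umodels}
If $\T$ tiles $\mathbb N^2$, then $\varphi$ and $\neg\theta$ have no interpolant (no global one in \textup{(A)}, none in $\Q{S4}$ in \textup{(B)}).
\end{lem}
\begin{proof}
Let $\tau$ be a tiling of $A=\mathbb N^2$. For a set $F$ of functions $A\to\{0,1\}$, define $\M(F)$ as follows. Its worlds are a root $\rho$ and the pairs $(a,f)\in A\times F$. The root sees all worlds, including itself, and $(a,f)$ sees the worlds of its \emph{cluster} $A\times\{f\}$. This frame is reflexive and transitive. The domain is $A\times\{0,1\}$, and $h$ holds of $(x,s)$ iff $s=1$, at every world. At $\rho$, $c$ holds of $(x,s)$ iff $s=1$, and all remaining symbols are empty. At $(a,f)$, $c$ is empty, and for the element $(x,s)$ we set:
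\begin{itemize}
\item[--] $p$ iff $x=a$; \ $q_\nu$ iff $x=a+\delta_\nu$; \ $o$ iff $x=(0,0)$; \ $t$ iff $\tau(x)=t$;
\item[--] $e$ iff $f(x)=s$; \ $m$ iff $f(x)=1$.
\end{itemize}
At $(a,f)$, the role $X_\nu$ consists of all pairs $((x+\delta_\nu,s),(x,s'))$.

Let $F_1$ consist of the characteristic functions of singletons, and let $F_2$ consist of the two constant functions. Then $\M(F_2),\rho\models\theta$. In $\M(F_1)$, the points outside the root that match it are exactly those satisfying $m$. In each cluster, $m$ has a constant extension $\{y\}\times\{0,1\}$. If $\beta$ has such an extension throughout a cluster, then $S_\nu\beta$ has extension $\{y+\delta_\nu\}\times\{0,1\}$ there, in both versions. So $\Psi$ holds in all clusters, and $\Phi$ holds everywhere in $\M(F_1)$.

Relate each point $(\rho,d)$ of $\M(F_1)$ to the same point of $\M(F_2)$. Relate $((a,f),(x,s))$ to $((a,f'),(x,s'))$ if they agree on $e$. Condition (a) is clear, and (d) and (r) are met by a suitable choice of $s'$. Condition (w) holds within clusters, because $e$ does not depend on $a$. It holds at the root, because $F_1$ and $F_2$ take both values at every $x$. This settles (B) and (C).

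Every point of $\M(F_2)$ is related to a point of $\M(F_1)$. So all global $\sigma$-consequences of $\Phi$ hold everywhere in $\M(F_2)$, while $\neg\theta$ does not. This settles (A).

For (D), add a second root $\rho'$ that differs from $\rho$ only in that $c$ holds of $(x,s)$ iff $s=0$. Let the first relation be universal, and let the classes of the second be $\{\rho\}$, $\{\rho'\}$ and the clusters. Then $\varphi$ and $\theta$ hold at $\rho$ in $\M(F_1)$ and $\M(F_2)$, respectively. Relate two points at roots if they have the same $x$ and agree on $c$, and relate the other points as before. Conditions (a), (d), and (w) for the second relation are checked as above. For the first relation, note that every element takes both values of $c$ among the two roots. For each $a$, it also takes both values of $e$ among the worlds $(a,f)$. This gives (w).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
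By Lemmas~\ref{l:usound} and~\ref{l:umodels}, in each case an interpolant exists iff $\T$ does not tile $\mathbb N^2$. Lemma~\ref{l:def} gives the result for the EDEP.
\end{proof}

\begin{rem}
Case (C) extends to richer languages. A first-order modal formula, possibly with equality and many variables, is \emph{monodic} if $\D$ is only applied to subformulas with at most one free variable. In the models for (C), the bisimulation between two related worlds is a bijection of the domain, and it is an isomorphism of their $\sigma$-structures. By induction, using (w) for $\D$, these bijections preserve all monodic $\sigma$-formulas. So Lemma~\ref{l:umodels} excludes monodic interpolants too. Hence the IEP is undecidable for every monodic fragment of first-order $\mathsf K$ that contains the standard translation of $\ALC{K}$, such as the monodic two-variable fragment.
\end{rem}

\section{Outlook}\label{s:out}

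The complexity of interpolant existence is now determined for $\Q{S5}$, $\ALC{S5}$, $\FOT$ and $\Q{K}$. Several neighbouring questions are not answered here.
\begin{itemize}
\item[--] How large must interpolants be in $\Q{S5}$ and $\FOT$? In our hard instances, they have exponential size whenever they exist.
\item[--] Does Theorem~\ref{t2} extend to $\FOT$ and $\ALC{S5}$? What is the least number of shared predicates for which the IEP in $\Q{S5}$ is \textsc{2ExpTime}-hard?
\item[--] Is the IEP decidable over linear frames, for instance for one-variable first-order temporal logic? Our undecidability proof needs infinitely many clusters that do not see one another.
\end{itemize}

\end{document}
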